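\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Small 3-manifolds from a single multitwist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Heegaard splitting of genus $g\ge 2$, we find a multitwist along $3g-3$ disjoint curves all of whose nonzero powers give non-Haken hyperbolic 3-manifolds. These manifolds have arbitrarily large Heegaard distance and contain small knots. The number $3g-3$ is optimal. We also show that the number of boundary slopes of a one-cusped hyperbolic 3-manifold is at most exponential in its volume.
\end{abstract}

\maketitle

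\section{Introduction}\label{Sintro}

All manifolds in this paper are orientable. A compact 3-manifold is \emph{small} if it is irreducible and each closed incompressible surface in it is parallel to a boundary component. A closed small 3-manifold is also called non-Haken, and a knot is small if its exterior is. Let $M=V\cup_F W$ be a Heegaard splitting of a closed 3-manifold, of genus $g\ge 2$. The meridians of the two handlebodies form subsets $\mathcal{D}(V)$ and $\mathcal{D}(W)$ of the curve complex $\mathcal{C}(F)$, and the distance between these subsets is the \emph{distance} of the splitting \cite{He}. A \emph{multitwist} is a product of powers of Dehn twists along disjoint curves. For a multitwist $\tau$ of $F$, we write $M(\tau)$ for the manifold obtained by cutting $M$ along $F$ and regluing by $\tau$. It is the result of Dehn surgery on the twisting curves, and $F$ is again a Heegaard surface in it.

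Large distance excludes incompressible surfaces of small genus \cite{H}, but it is much harder to exclude those of all genera. The classical non-Haken manifolds, such as the fillings of two-bridge knots and punctured torus bundles \cite{FH, HT}, have Heegaard genus at most three. Agol \cite{A} obtained examples of arbitrarily large genus by twisting along the curves of a path of pants decompositions of a punctured sphere, and Worden \cite{Wo} obtained small knots of large genus in $S^3$ in this way. Li \cite{L} lifted Agol's curves to a double branched cover and produced non-Haken manifolds of arbitrarily large distance. His construction starts with the splitting of $S^3$ and twists along a number of intersecting curves that is quadratic in $g$.

This leaves the question of how much twisting it takes to remove all incompressible surfaces from an arbitrary 3-manifold. We show that one multitwist is enough, and we determine how many curves it needs.

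\begin{theorem}\label{Tmain}
Let $M=V\cup_F W$ be any Heegaard splitting of genus $g\ge 2$, and let $d$ be an integer. There is a multitwist $\tau$ along the $3g-3$ curves of a pants decomposition of $F$ such that, for every integer $m\ne 0$,
\begin{enumerate}
\item $M(\tau^m)$ is a non-Haken hyperbolic 3-manifold;
\item the Heegaard splitting of $M(\tau^m)$ along $F$ has distance at least $d$;
\item every primitive element of the free group $\pi_1(V)$ is represented by a knot that is small in $M(\tau^m)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Tsharp}
Let $M$ be a closed 3-manifold whose fundamental group maps onto a free group of rank $g\ge2$. Let $N$ be obtained by Dehn surgery on a link in $M$ with fewer than $3g-3$ components. If the intersection numbers of the surgery slopes with the meridians have a common prime factor, then $N$ is Haken or reducible.
\end{theorem}

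In particular, take the genus-$g$ splitting of the connected sum of $g$ copies of $S^2\times S^1$. If $\tau$ is a multitwist along fewer than $3g-3$ curves, then $M(\tau^m)$ fails to be small for every $|m|\ge 2$. So the number of curves in Theorem~\ref{Tmain} is optimal in every genus.

The constructions in \cite{A, L, Wo} depend on Hatcher's theorem \cite{Ha} that a knot has only finitely many boundary slopes. We need a version of it for actions on trees, and the proof of that version also makes the finiteness uniform.

\begin{theorem}\label{Tslopes}
There is a universal constant $A$ such that a one-cusped hyperbolic 3-manifold of volume $v$ has at most $e^{Av}$ boundary slopes. In particular, if the manifold is small, then all but at most $e^{Av}$ of its Dehn fillings are non-Haken.
\end{theorem}

The exponential order is correct, see Remark~\ref{Rtwo}.

Lopez \cite{Lo} conjectured that every non-Haken 3-manifold contains a small knot; see \cite{I} for recent work. Theorem~\ref{Tmain} verifies this for the manifolds $M(\tau^m)$ with $m\neq0$, but we do not prove the conjecture in general. Nor do we decide whether non-Haken manifolds can have arbitrarily large injectivity radius, since our twisting creates short geodesics.

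The idea of combining pants decompositions with Hatcher's theorem is Agol's. The new point is that one does not have to twist along the whole path of pants decompositions. All but finitely many choices of an elementary move can only shrink the class of actions on trees in which the pants curves have fixed points. So the last decomposition of a well-chosen path carries all the constraints met along the way. Serre's fixed point arguments \cite{S} then replace the classification of normal surfaces in \cite{A, L}.

In section~\ref{Sslopes}, we prove the tree version of Hatcher's theorem and deduce Theorem~\ref{Tslopes}. The pants decomposition is constructed in section~\ref{Spants}, and the distance is estimated in section~\ref{Sdist}. Theorems~\ref{Tmain} and \ref{Tsharp} are proved in section~\ref{Sproof}.

\section{Actions on trees and boundary slopes}\label{Sslopes}

An \emph{action} of a connected manifold $X$ will mean an action of $\pi_1(X)$ on a simplicial tree without inversions. An element or subgroup is \emph{elliptic} if it fixes a vertex, and a connected subspace of $X$ is elliptic if the image of its fundamental group is. The action is \emph{trivial} if $X$ itself is elliptic. We use the following standard facts, see \cite{S} and \cite{CS}.
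\begin{enumerate}[(T1)]
\item Finitely many pairwise intersecting subtrees have a common vertex.
\item If $a$ and $b$ are elliptic and $\Fix(a)\cap\Fix(b)=\emptyset$, then $ab$ is not elliptic. Hence a pair of pants with elliptic boundary curves is elliptic.
\item If a torus $T$ is not elliptic, then $\pi_1(T)$ preserves a line and translates it by a nonzero class $\phi\in H^1(T;\mathbb{Z})$, defined up to sign. The elliptic elements form the kernel of $\phi$. We put $\phi=0$ if $T$ is elliptic.
\item A compact 3-manifold is small if every action in which all its boundary components are elliptic is trivial. A closed 3-manifold with a nontrivial action is Haken or reducible.
\end{enumerate}

Let $X$ be a compact connected oriented 3-manifold. Let $T_1,\dots,T_k$ be some of its boundary tori, let $\partial_0X$ be the rest of its boundary, and let $C$ be a possibly empty finite union of disjoint simple closed curves in $\partial_0X$. An action of $X$ is \emph{$C$-admissible} if every component of $\partial_0X-C$ is elliptic. When no tori are specified, we take $\partial_0X=\partial X$. By (T3), an action determines, up to signs, a vector
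\[
\phi=(\phi_1,\dots,\phi_k)\in H=\bigoplus_{i=1}^k H^1(T_i;\mathbb{Q}).
\]
The sum of the cup product pairings is a symplectic form $\omega$ on $H$. The next lemma is the analogue of the isotropy statement in \cite{Ha}. The cancellation in its proof is of the kind used by Neumann and Zagier \cite{NZ}.

\begin{lemma}\label{Liso}
The vectors $\phi$ of all $C$-admissible actions of $X$ lie in finitely many isotropic subspaces of $H$. If $C=\emptyset$ and $X$ has a simplicial triangulation with $t$ tetrahedra, then $192^t$ subspaces suffice.
\end{lemma}

\begin{proof}
Choose disjoint annular neighborhoods of the curves of $C$. Triangulate $X$ so that these annuli are subcomplexes with no interior vertices.

Given a $C$-admissible action, we choose an equivariant map $f$ from the vertices of the universal cover of $X$ to the vertices of the tree. For each component $R$ of the complement of the open annuli in $\partial_0X$, send all vertices of one component of the preimage of $R$ to a single vertex fixed by its stabilizer. For each $T_i$, send the vertices of one component of its preimage equivariantly into the invariant line of its stabilizer, or to a fixed vertex if $T_i$ is elliptic. Extend by equivariance, making an arbitrary choice for each orbit of interior vertices. The \emph{weight} $w(e)$ of an edge $e$ is the distance between the $f$-images of the endpoints of a lift of $e$. The weights have three properties.
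\begin{enumerate}[(a)]
\item In each tetrahedron, let $s_1,s_2,s_3$ be the sums of the weights of the three pairs of opposite edges. Two of these sums are equal, by the four-point condition in a tree.
\item Each triangle of $\partial_0X$ has one side of weight zero, and its other two sides have equal weight. Indeed, it has a side that is homotopic, relative to its endpoints, into one of the surfaces $R$.
\item The edges of $T_i$ can be oriented so that no triangle is cyclically oriented and $w$ is a cocycle representing $\phi_i$. To see this, orient each edge in the direction in which $f$ increases along the invariant line, and break ties with a fixed total order on the vertices of $T_i$.
\end{enumerate}

A \emph{type} is a choice of the two sums in (a) for each tetrahedron, of the side in (b) for each triangle of $\partial_0X$, and of the orientations in (c). There are finitely many types. If $C=\emptyset$, all weights on $\partial_0X$ vanish and no choice is needed in (b), so there are at most $3^t2^{6t}=192^t$ types.

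Fix a type. Let $U$ be the vector space of rational functions on the edges that satisfy the corresponding linear equations in (a) and (b) and are cocycles on the tori $T_i$. Taking cohomology classes gives a linear map $U\to H$. It suffices to show that its image is isotropic.

Let $w,w'\in U$ have images $\phi,\phi'$. For an oriented triangle $\sigma$ with sides $e_1,e_2,e_3$ in cyclic order, put
\[
[\sigma]=\det\begin{pmatrix}1&1&1\\ w(e_1)&w(e_2)&w(e_3)\\ w'(e_1)&w'(e_2)&w'(e_3)\end{pmatrix}
=\sum_{j\in\mathbb{Z}/3}\bigl(w(e_j)w'(e_{j+1})-w(e_{j+1})w'(e_j)\bigr).
\]
Each face of an oriented tetrahedron contains one edge from each opposite pair, and the three pairs occur in the same cyclic order on all four faces. Any two non-opposite edges lie in exactly one face. So the sum of $[\sigma]$ over the four faces is the determinant with rows $(1,1,1)$, $(s_1,s_2,s_3)$ and $(s_1',s_2',s_3')$. By (a), this matrix has two equal columns. When we sum over all tetrahedra, the interior faces cancel, and we obtain
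\[
\sum_{\sigma\subset\partial X}[\sigma]=0.
\]

By (b), the triangles of $\partial_0X$ contribute zero. The edge orientations order the vertices $v_0,v_1,v_2$ of each triangle $\sigma\subset T_i$. Let $\epsilon_\sigma=\pm1$ record whether this order agrees with the orientation of $T_i$. Since $w(v_0v_2)=w(v_0v_1)+w(v_1v_2)$, and likewise for $w'$,
\[
[\sigma]=-\epsilon_\sigma\bigl(w(v_0v_1)w'(v_1v_2)-w'(v_0v_1)w(v_1v_2)\bigr).
\]
By the formula for the cup product, these terms add up to $-2\omega(\phi,\phi')$. Hence $\omega(\phi,\phi')=0$.
\end{proof}

We denote the Dehn twist along a curve $c$ by $\delta_c$.

\begin{lemma}\label{Ltwist}
Let $X$ be a compact connected 3-manifold and $C$ a finite union of disjoint simple closed curves in $\partial X$. Let $c_1,\dots,c_k$ be disjoint simple closed curves in the interior of a properly embedded surface in $X$. For $n\in\mathbb{Z}^k$, let $X_n$ be obtained by cutting along this surface and regluing by $\delta_{c_1}^{n_1}\cdots\delta_{c_k}^{n_k}$. There is a nonzero polynomial $h$ such that, if $h(n)\ne0$, then every $c_i$ is elliptic in every $C$-admissible action of $X_n$.
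\end{lemma}

\begin{proof}
Let $E$ be the exterior of $c_1\cup\dots\cup c_k$, with new boundary tori $T_1,\dots,T_k$. Let $\mu_i$ be the meridian of $c_i$ and $\lambda_i$ the longitude given by the surface. With suitable orientations, $X_n$ is the filling of $E$ along the slopes $\mu_i+n_i\lambda_i$. So a $C$-admissible action of $X_n$ gives a $C$-admissible action of $E$ whose vector $\phi$ lies in the kernel of
\[
p_n\colon H\to\mathbb{Q}^k,\qquad p_n(\phi)=\bigl(\phi_i(\mu_i)+n_i\phi_i(\lambda_i)\bigr)_{i=1}^k .
\]

We claim that for each isotropic subspace $\Lambda\subset H$ there is an $n$ for which $p_n$ is injective on $\Lambda$. We use induction on $k$, the case $k=0$ being vacuous. The space $\Lambda\cap H^1(T_k;\mathbb{Q})$ has dimension at most one. Choose $n_k$ so that it meets the line $\ell=\{\phi_k:\phi_k(\mu_k+n_k\lambda_k)=0\}$ only in zero. Then $\{\phi\in\Lambda:\phi_k\in\ell\}$ projects injectively to the sum of the first $k-1$ summands. Its image is isotropic because $\ell$ is a line. Applying the inductive hypothesis to this image proves the claim.

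Thus, for each nonzero subspace $\Lambda$ given by Lemma~\ref{Liso}, some maximal minor of $p_n|_\Lambda$ is a nonzero polynomial in $n$. Let $h$ be the product of these minors. If $h(n)\ne0$, then $\phi=0$. So each $T_i$ is elliptic, and so is the curve $c_i\subset X_n$, which is freely homotopic to $\lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tslopes}]
Let $N$ be the compact manifold obtained by truncating the cusp, and let $T_1=\partial N$. By a theorem of J\o rgensen and Thurston, proved in detail in \cite{KR}, there is a universal constant $K$ such that the exterior $E$ of some possibly empty link in $N$ can be triangulated with $t\le Kv$ tetrahedra. After enlarging $K$, we may take the triangulation to be simplicial. Let $T_2,\dots,T_k$ be the other boundary tori of $E$, with meridians $\mu_2,\dots,\mu_k$.

Let $S\subset N$ be an incompressible and $\partial$-incompressible surface with nonempty boundary of slope $s$. In the universal cover, each lift of $S$ meets each lift of $T_1$ in at most one line. So in the action dual to $S$, the torus $T_1$ is not elliptic, while $s$ is. Regard this as an action of $E$. Then $\phi_1\ne0$, $\phi_1(s)=0$, and $\phi_i(\mu_i)=0$ for $i\ge2$.

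Let $\Lambda$ be one of the subspaces given by Lemma~\ref{Liso}. Suppose that $\phi,\phi'\in\Lambda$ both vanish on $\mu_2,\dots,\mu_k$. Then the tori $T_2,\dots,T_k$ contribute nothing to $\omega(\phi,\phi')=0$, so $\phi_1$ and $\phi_1'$ are linearly dependent. Hence each $\Lambda$ accounts for at most one slope, and there are at most $192^{Kv}$ boundary slopes. The last assertion follows because filling a small manifold along a slope that is not a boundary slope gives a small manifold.
\end{proof}

\begin{remark}\label{Rtwo}
Consider the two-bridge knot whose continued fraction has entries $a_i=2^{i+1}$, $i=1,\dots,2r$. Its volume is at most linear in $r$ by \cite{La}. By \cite{HT}, its boundary slopes come from minimal edge paths in the Farey graph. Such a path can pass on either side of each odd-numbered fan of triangles, independently, and switching sides at the $i$th fan changes the slope by $\pm2a_i$. This gives at least $2^r$ distinct boundary slopes.
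\end{remark}

\section{Pants decompositions and fixed points}\label{Spants}

In this section, $X$ is a compact connected 3-manifold and $F\subset\partial X$ is a compact connected subsurface with $\chi(F)<0$. Given a pants decomposition $P$ of $F$, we call an action of $X$ \emph{$P$-elliptic} if the curves of $P$ and the components of $\partial X-F$ are all elliptic. By (T2), this is the same as being $(P\cup\partial F)$-admissible.

A \emph{piece} of $P$ is a component of the surface obtained by cutting $F$ along some of the curves of $P$. We allow $F$ itself as a piece. The complexity $\xi(Z)$ of a piece $Z$ is the number of curves of $P$ in its interior. A piece $Y$ of complexity one is a one-holed torus or a four-holed sphere. Two essential non-peripheral curves in $Y$ are \emph{adjacent} if their intersection number is one in the first case and two in the second. An \emph{elementary move} in $Y$ replaces the curve of $P$ inside $Y$ by an adjacent curve.

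\begin{lemma}\label{LY}
Let $\alpha$ and $\beta$ be adjacent curves in $Y$. If $\alpha$, $\beta$ and the boundary curves of $Y$ are elliptic in an action, then so is $Y$.
\end{lemma}

\begin{proof}
Suppose $Y$ is a one-holed torus. Choose a basis $a,b$ of $\pi_1(Y)$ representing $\alpha,\beta$, so that $\partial Y$ is represented by $a\cdot ba^{-1}b^{-1}$. Assume $\Fix(a)\cap\Fix(b)=\emptyset$, and let $v$ be the vertex of $\Fix(b)$ nearest to $\Fix(a)$. Then $b$ moves the edge at $v$ that points toward $\Fix(a)$. Hence $\Fix(a)$ and $\Fix(ba^{-1}b^{-1})=b\Fix(a)$ are disjoint. By (T2), $\partial Y$ is not elliptic, a contradiction.

Suppose $Y$ is a four-holed sphere. Write $\pi_1(Y)=\langle a,b,c,d\mid abcd\rangle$, where the generators represent the boundary curves, $\alpha$ is represented by $ab$, and $\beta$ by $bc$. The products $ab$, $bc$, $cd$ and $da$ are elliptic. By (T2), the fixed trees of cyclically consecutive generators intersect. If $\Fix(a)$ and $\Fix(c)$ are disjoint, then both $\Fix(b)$ and $\Fix(d)$ contain the segment joining them. So in all cases three of the four fixed trees intersect pairwise. Any three of the generators generate $\pi_1(Y)$, and the lemma follows from (T1).
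\end{proof}

We say that an elementary move from $P$ to $P'$ in $Y$ is \emph{good} if $Y$ is elliptic in every $P'$-elliptic action. The discarded curve lies in $Y$, so in this case \emph{every $P'$-elliptic action is $P$-elliptic}. We say that $P$ \emph{controls} a subsurface if that subsurface is elliptic in every $P$-elliptic action. Thus a subsurface controlled by $P$ remains controlled after any sequence of good moves, even if it is no longer a piece.

\begin{lemma}\label{Lgood}
Suppose that replacing $\alpha\in P$ by $\beta$ is an elementary move in $Y$. For all but finitely many integers $n$, replacing $\alpha$ by $\delta_\alpha^n(\beta)$ is a good move.
\end{lemma}

\begin{proof}
Let $P_n$ be the decomposition in which $\alpha$ is replaced by $\delta_\alpha^n(\beta)$. Push the interior of $F$ into $X$ to get a properly embedded surface $F'$, and let $\alpha'\subset F'$ be the copy of $\alpha$. Apply Lemma~\ref{Ltwist} to the single curve $\alpha'$, with $C=P_0\cup\partial F$. For all but finitely many $n$, the curve $\alpha'$ is elliptic in every $C$-admissible action of $X_n$.

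There is a homeomorphism $X_n\to X$ that equals $\delta_\alpha^{\pm n}\times\mathrm{id}$ on the product region between $F'$ and $F$, and the identity elsewhere. The sign depends only on the gluing convention. This homeomorphism takes $P_0$ to $P_{\pm n}$. Hence, for all but finitely many $n$, $\alpha$ is elliptic in every $P_n$-elliptic action of $X$. Since $\delta_\alpha^n(\beta)$ is adjacent to $\alpha$, Lemma~\ref{LY} shows that $Y$ is elliptic.
\end{proof}

Good moves may not reach a prescribed pants decomposition, but they reach its topological type.

\begin{lemma}\label{Ltype}
Let $Z$ be a piece of $P$ and let $Q$ be a pants decomposition of $Z$. Some sequence of good moves in $Z$ changes the decomposition of $Z$ to $f(Q)$, where $f$ is a homeomorphism of $Z$ fixing $\partial Z$ pointwise. The number of moves is bounded in terms of the topological type of $Z$.
\end{lemma}

\begin{proof}
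Any two pants decompositions of $Z$ are joined by elementary moves \cite{HLS}, and there are finitely many decompositions up to homeomorphisms fixing $\partial Z$. So there is a path $Q_0,\dots,Q_l$ of bounded length from the given decomposition to an image of $Q$ under such a homeomorphism. Put $f_0=\mathrm{id}$, and suppose we have reached $f_j(Q_j)$. Let $\alpha$ be the curve discarded in the move from $f_j(Q_j)$ to $f_j(Q_{j+1})$. By Lemma~\ref{Lgood}, for some $n$ the move to $\delta_\alpha^nf_j(Q_{j+1})$ is good. Set $f_{j+1}=\delta_\alpha^nf_j$ and continue.
\end{proof}

\begin{theorem}\label{Tcontrol}
Let $Z$ be a piece of a pants decomposition $P$ of $F$. Some sequence of good moves in $Z$ leads from $P$ to a decomposition that controls $Z$. The number of moves is bounded in terms of the topological type of $Z$.
\end{theorem}

\begin{proof}
We use induction on $\xi(Z)$. The case $\xi(Z)=0$ is (T2), and the case $\xi(Z)=1$ is Lemma~\ref{Lgood}. Suppose $\xi(Z)\ge2$. Choose a curve $\gamma$ separating $Z$ into subsurfaces $R$ and $Y$ as follows. If $Z$ has positive genus, $Y$ is a one-holed torus. If $Z$ is planar, $Y$ is a four-holed sphere bounded by $\gamma$ and three curves of $\partial Z$. For an essential non-peripheral curve $\alpha\subset Y$, let $Y_\alpha$ be the pair of pants in $Y$ cut along $\alpha$ that contains $\gamma$. Put $Z_\alpha=R\cup_\gamma Y_\alpha$, so that $\xi(Z_\alpha)=\xi(Z)-1$.

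Fix such a curve $\alpha$. We make good moves in five steps.
\begin{enumerate}
\item By Lemma~\ref{Ltype}, after replacing $\alpha,\gamma,R,Y$ by their images under a homeomorphism of $Z$, we reach a decomposition containing $\alpha$. Now $Z_\alpha$ is a piece.
\item By induction, good moves in $Z_\alpha$ lead to a decomposition that controls $Z_\alpha$.
\item By Lemma~\ref{Ltype}, further good moves in $Z_\alpha$ lead to a decomposition containing $f(\gamma)$, where $f$ is a homeomorphism of $Z_\alpha$ fixing its boundary. Extend $f$ by the identity over $Z$, and replace $\gamma,R,Y$ by their images. This does not change $\alpha$ or $Z_\alpha$, and now $Y$ is a piece.
\item Make a good move in $Y$, replacing $\alpha$ by an adjacent curve $\beta$. The new decomposition controls $Y$, and $Z_\beta$ is a piece.
\item By induction, good moves in $Z_\beta$ lead to a decomposition $P'$ that controls $Z_\beta$.
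\end{enumerate}
The number of moves is bounded, and $P'$ controls all three of $Z_\alpha$, $Y$ and $Z_\beta$.

Take a base point on $\gamma$, and consider the subgroups $\pi_1(R)$, $\pi_1(Y_\alpha)$ and $\pi_1(Y_\beta)$ of $\pi_1(Z)$. Any two of them lie in one of $\pi_1(Z_\alpha)$, $\pi_1(Y)$, $\pi_1(Z_\beta)$. So in a $P'$-elliptic action their fixed trees intersect pairwise, and by (T1) they have a common vertex.

It remains to check that these three subgroups generate $\pi_1(Z)$, or simply that the last two generate $\pi_1(Y)$. We use generators as in the proof of Lemma~\ref{LY}. In the one-holed torus, with $\gamma=aba^{-1}b^{-1}$, the two subgroups are $\langle a,bab^{-1}\rangle$ and $\langle b,aba^{-1}\rangle$. In the four-holed sphere, with $\gamma=d$, they are $\langle c,d\rangle$ and $\langle d,a\rangle$. In both cases they generate $\pi_1(Y)$.
\end{proof}

\section{Multitwists and distance of Heegaard splittings}\label{Sdist}

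Let $M=V\cup_FW$ be a Heegaard splitting of genus $g\ge2$, and let $d_{\mathcal C}$ denote distance in $\mathcal{C}(F)$. We choose the gluing convention so that the meridians of the two sides of $M(\tau)$ are $\mathcal{D}(V)$ and $\tau(\mathcal{D}(W))$. The first lemma is the limiting argument of Kobayashi and Hempel, see \cite{He}.

\begin{lemma}\label{Lfar}
There are curves in $F$ arbitrarily far from $\mathcal{D}(V)\cup\mathcal{D}(W)$.
\end{lemma}

\begin{proof}
By Masur \cite{M}, the closure of the set of meridians of a handlebody is nowhere dense in the space of projective measured laminations. So there is a pseudo-Anosov map $f$ whose attracting lamination $\mathcal{L}$ lies outside the closure of $\mathcal{D}(V)\cup\mathcal{D}(W)$. Let $c$ be a curve, and suppose that the curves $f^j(c)$, $j>0$, are joined to $\mathcal{D}(V)\cup\mathcal{D}(W)$ by paths of bounded length. After passing to a subsequence, the paths have the same length and their vertices converge projectively. The first limit is $\mathcal{L}$, and consecutive limits have intersection number zero. Since $\mathcal{L}$ is filling and uniquely ergodic, all the limits equal $\mathcal{L}$. The last one is a limit of meridians, a contradiction.
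\end{proof}

For curves $x,y$ crossing a curve $\alpha$, let $d_\alpha(x,y)$ be the diameter of the union of their projections to the annular complex of $\alpha$, as in \cite{MM2}. It satisfies the triangle inequality and is invariant under homeomorphisms preserving $\alpha$. Moreover $d_\alpha(x,\delta_\alpha^n(x))\to\infty$ as $|n|\to\infty$. We use two theorems of Masur and Minsky.

\begin{theorem}[\cite{MM2, MM3}]\label{TMM}
There are constants $B$ and $K$, depending only on $g$, with the following properties.
\begin{enumerate}
\item If every vertex of a geodesic from $x$ to $y$ in $\mathcal{C}(F)$ crosses $\alpha$, then $d_\alpha(x,y)\le B$.
\item A geodesic between two meridians of a handlebody bounded by $F$ stays within distance $K$ of the set of meridians of that handlebody.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Ldist}
Let $P$ be a pants decomposition of $F$. Suppose $\alpha\in P$ has distance at least $D\ge K+2$ from $\mathcal{D}(V)\cup\mathcal{D}(W)$. There is an $n_0$ such that
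\[
d_{\mathcal C}\bigl(\mathcal{D}(V),\tau(\mathcal{D}(W))\bigr)\ge 2D-2
\]
for every multitwist $\tau$ along $P$ in which the exponent $n$ of $\delta_\alpha$ satisfies $|n|\ge n_0$.
\end{lemma}

\begin{proof}
Let $\beta$ be a curve that crosses $\alpha$ and no other curve of $P$. By Theorem~\ref{TMM}(2), every vertex of a geodesic between two meridians of $V$ crosses $\alpha$, and the same holds for $W$. By part (1), there is then a constant $B'$ with $d_\alpha(x,\beta)\le B'$ for all $x\in\mathcal{D}(V)\cup\mathcal{D}(W)$. Since $\tau(\beta)=\delta_\alpha^n(\beta)$, for $x\in\mathcal{D}(V)$ and $y\in\mathcal{D}(W)$ we have
\[
d_\alpha(x,\tau(y))\ge d_\alpha(\beta,\delta_\alpha^n(\beta))-2B'.
\]
This exceeds $B$ when $|n|$ is large. A geodesic from $x$ to $\tau(y)$ then has a vertex within distance one of $\alpha$. Both its endpoints have distance at least $D$ from $\alpha=\tau(\alpha)$, so its length is at least $2D-2$.
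\end{proof}

\section{Proof of the main theorems}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We may assume $d\ge3$. We first choose the curves. By Lemma~\ref{Lfar}, there is a pants decomposition of $F$ as far as we like from $\mathcal{D}(V)\cup\mathcal{D}(W)$. Apply Theorem~\ref{Tcontrol} to it, with $X=W$ and $Z=F$, and call the result $P$. Consecutive decompositions share a curve, and the number of moves is bounded in terms of $g$. So we may assume that the curves of $P$ have distance at least $\max(d,K+2)$ from $\mathcal{D}(V)\cup\mathcal{D}(W)$. Since $P$ controls $F$ and $\pi_1(F)\to\pi_1(W)$ is onto, every $P$-elliptic action of $W$ is trivial.

Next we choose the exponents. Let $V'$ be the handlebody obtained by removing a collar of $F$ from $V$. Let $C$ be a pants decomposition of $\partial V'$ consisting of meridians of $V'$, and put $X=M-\operatorname{int}V'$. Apply Lemma~\ref{Ltwist} to $X$, $C$ and the curves $c_1,\dots,c_{3g-3}$ of $P\subset F$, and let $h$ be the resulting polynomial. Choose $n\in\mathbb{Z}^{3g-3}$, with no zero entry, at which the top-degree homogeneous part of $h$ does not vanish. Then $h(mn)$ is a nonzero polynomial in $m$. After replacing $n$ by a large multiple, we have $h(mn)\ne0$ for every integer $m\ne0$, and $|n_1|\ge n_0$, where $n_0$ is given by Lemma~\ref{Ldist} for $\alpha=c_1$. Set
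\[
\tau=\delta_{c_1}^{n_1}\cdots\delta_{c_{3g-3}}^{n_{3g-3}}.
\]

Fix $m\ne0$. Let $N=M(\tau^m)$ and $N^\circ=N-\operatorname{int}V'$. In a $C$-admissible action of $N^\circ$, the curves of $P$ are elliptic by Lemma~\ref{Ltwist}, and therefore so is $W$. As $N^\circ$ is the union of $W$ and a collar, we conclude:
\begin{equation}\label{Erigid}
\text{every $C$-admissible action of $N^\circ$ is trivial.}\tag{$*$}
\end{equation}

The curves of $C$ are null-homotopic in $N$, so every action of $N$ restricts to a $C$-admissible action of $N^\circ$. Since $\pi_1(N^\circ)\to\pi_1(N)$ is onto, every action of $N$ is trivial. By (T4), $N$ is non-Haken. By Lemma~\ref{Ldist}, its splitting has distance at least $2d-2\ge d\ge3$. So $N$ is atoroidal and not Seifert fibered \cite{He}, and it is hyperbolic by geometrization. This proves (1) and (2).

For (3), recall that every automorphism of $\pi_1(V')$ is induced by a homeomorphism of $V'$. So a given primitive element is represented by a core curve $\kappa$ of a handle of $V'$. The exterior of $\kappa$ in $V'$ is a compression body. Let $E$ be the exterior of $\kappa$ in $N$. Apply Lemma~\ref{Ltwist} to $E$, with no curves on $\partial E$ and with the curves of $C\subset\partial V'$ as twisting curves. We obtain a multitwist $\sigma$ along $C$ such that the curves of $C$ are elliptic in every action of the reglued manifold $E(\sigma)$ in which the boundary torus is elliptic. By (T2) and \eqref{Erigid}, $N^\circ$ is then elliptic. The rest of $E(\sigma)$ is a compression body attached to $N^\circ$ along its positive boundary, so $\pi_1(N^\circ)\to\pi_1(E(\sigma))$ is onto. The action is therefore trivial, and $E(\sigma)$ is small by (T4).

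Finally, $\sigma$ extends over $V'$ as a product of twists along meridian disks. These twists preserve the free homotopy class of every loop in $V'$. So $E(\sigma)$ is the exterior in $N$ of a knot $\sigma^{\pm1}(\kappa)$ freely homotopic to $\kappa$.
\end{proof}

\begin{remark}
The same argument applies to a knot in $S^3$ with a $b$-bridge sphere, $b\ge2$. Apply Theorem~\ref{Tcontrol} to the exterior of one of the two tangles, with $F$ the $2b$-punctured sphere. Then apply Lemma~\ref{Ltwist} to the knot exterior, whose fundamental group is generated by that of $F$. This gives a multitwist along $2b-3$ disjoint circles on the bridge sphere, every nonzero power of which turns the given knot into a small knot in $S^3$.
\end{remark}

The lower bound uses the method of Culler and Shalen \cite{CS} in characteristic $p$, where unipotent matrices have finite order. See \cite{GT} for that theory in positive characteristic.

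\begin{proof}[Proof of Theorem~\ref{Tsharp}]
Let $p$ be the common prime factor, and let $G$ be the free quotient of rank $g$. Let $c_1,\dots,c_k\in G$ be the images of the components of the link, where $k<3g-3$. The $i$th surgery slope maps to a conjugate of a power of $c_i^p$. Hence $\pi_1(N)$ maps onto
\[
\Gamma=G/\langle\!\langle c_1^p,\dots,c_k^p\rangle\!\rangle .
\]
By (T4), it suffices to find an action of $\Gamma$ on a tree with no fixed vertex.

Let $\Bbbk$ be an algebraically closed field of characteristic $p$. The characters of representations $G\to SL_2(\Bbbk)$ are the points of the irreducible affine variety $SL_2(\Bbbk)^g/\!\!/SL_2(\Bbbk)$, which has dimension $3g-3$. The $k$ functions $\tr c_i-2$ all vanish at the trivial character. By Krull's theorem, their common zero set has dimension at least $3g-3-k>0$. A matrix in $SL_2(\Bbbk)$ of trace $2$ has the form $I+J$ with $J^2=0$, so its $p$th power is $I$. Thus every representation with character in this zero set factors through $\Gamma$, and $\Gamma$ has infinitely many characters.

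It follows that, for some $\gamma\in\Gamma$, the function $\tr\gamma$ is nonconstant on some irreducible curve in $\operatorname{Hom}(\Gamma,SL_2(\Bbbk))$. Let $L$ be the function field of this curve, with a discrete valuation at which $\tr\gamma$ has a pole. The tautological representation $\Gamma\to SL_2(L)$ gives an action without inversions on the tree of this valuation \cite{S}. An element that fixes a vertex has trace in the valuation ring, so $\gamma$ fixes no vertex.
\end{proof}

\end{document}
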